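\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
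\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gp}{\overline{\pi}_1}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\begin{center}
\textbf{\Large Non-Galois Automorphisms of Fundamental Group Functors}

\vspace{0.1cm}
\textbf{\Large on Categories of Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}
\begin{quote}\small
\textsc{Abstract.}
Let $k_0$ be a field of characteristic zero and $\cV$ a category of varieties over $k_0$. The Ihara/Oda--Matsumoto problem asks for which $\cV$ the absolute Galois group of $k_0$ is the entire automorphism group of the geometric fundamental group functor on $\cV$. We show that the answer is negative for every finite diagram of curves that contains $\PP^1\setminus\{0,1,\infty\}$. It stays negative after adjoining all morphisms of curves that have bounded degree or solvable monodromy group. If $k_0$ is not algebraic over $\Q$, we show that it is also negative for the full category of curves of genus at most $g$, for every $g$.
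\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k_0$ be a field of characteristic zero with algebraic closure $k$. For a geometrically connected variety $X$ over $k_0$, write
\[ \gp(X)=\pi_1(X\times_{k_0}k). \]
This is a functor with values in the category of profinite groups and continuous homomorphisms up to conjugation. Let $\cV$ be a category of such varieties, not necessarily full. An automorphism of $\gp|_{\cV}$ is a family of elements $\sigma_X\in\Out(\gp(X))$ compatible with the morphisms of $\cV$. The outer Galois actions define a homomorphism
\[ \rho_{\cV}:\Gal(k/k_0)\longrightarrow\Aut(\gp|_{\cV}). \]
By Belyi's theorem, $\rho_{\cV}$ is injective if $k_0=\Q$ and $\cV$ contains the \textbf{tripod}
\[ \TT=\PP^1\setminus\{0,1,\infty\}. \]

Our subject is the problem of deciding for which $k_0$ and $\cV$ the map $\rho_{\cV}$ is an isomorphism. It originates in Grothendieck's \emph{Esquisse d'un programme}, a question of Ihara, and a conjecture of Oda and Matsumoto, and it is stated in this generality in \cite[\S1.2]{Top}. In \cite{Pop}, Pop proved that $\rho_{\cV}$ is an isomorphism for the category of all varieties and for many smaller categories. Andr\'e \cite{And} obtained a $p$-adic analogue, Topaz \cite{Top} a mod-$\ell$ version, and Pop and Topaz \cite{PT} a version for complements of line arrangements. All of these theorems use infinite categories containing varieties of dimension at least two. The Grothendieck--Teichm\"uller group $\widehat{GT}$ is described by just the tripod and the surface $M_{0,5}$ \cite{HS}, but it is not known whether it equals $\Gal(\overline{\Q}/\Q)$. In \cite{HMT}, Hoshi, Mochizuki, and Tsujimura gave a group-theoretic construction of the conjugacy class of $\Gal(\overline{\Q}/\Q)$ inside $\widehat{GT}$.

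Morphisms between curves already impose many conditions on the Galois action on $\gp(\TT)$. The automorphisms of $\TT$ give the first two defining relations of $\widehat{GT}$ \cite{HS}. Covers of small degree give the equations of Nakamura and Tsunogai \cite{NT}, the cyclic covers give the relations of Ihara \cite{Iha}, and Belyi-extending maps give the invariants of Wood \cite{Woo}. Some relations of this kind have recently been shown to hold on all of $\widehat{GT}$ \cite[\S II]{Sch26}. Since there are curves of every genus and morphisms of every degree to choose from, one may ask whether some finite diagram of curves, or the collection of all solvable covers, cuts out exactly the Galois group. We know of no earlier result that decides either question.

We answer both in the negative. For a non-abelian finite simple group $S$, write $\cV_S$ for the category whose objects are \textbf{all} curves over $k_0$, and whose morphisms are those that are constant or whose geometric monodromy group does not involve $S$.

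\begin{thmA}[cf.\ Theorem \ref{thm:mainA}]\label{thmA}
Let $S$ be a non-abelian finite simple group and $g\geq0$ an integer. Then the image of $\Aut(\gp|_{\cV_S})$ in $\Out(\gp(\TT))$ contains a subgroup with the following properties:
\begin{enumerate}
\item It has cardinality $2^{\aleph_0}$.
\item It fixes every dessin d'enfant of genus at most $g$.
\item It meets the image of $\Gal(\overline{\Q}/\Q)$ trivially.
\end{enumerate}
\end{thmA}

\begin{corA}[cf.\ Corollary \ref{cor:mainB}]\label{corB}
Let $\cV$ be a category of curves over $k_0$ that contains $\TT$. If $\rho_{\cV}$ is surjective, then every finite group is involved in the monodromy group of a morphism of $\cV$. In particular, $\rho_{\cV}$ is not surjective if $\cV$ is generated by finitely many morphisms, or by morphisms of bounded degree together with morphisms with solvable monodromy group.
\end{corA}

Over fields such as $\CC$, $\Q_p$, and $\Q(t)$, we can allow all morphisms, provided that the genus is bounded.

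\begin{thmA}[cf.\ Theorem \ref{thm:mainC}]\label{thmC}
Assume that $k_0$ is not algebraic over $\Q$. Let $g\geq0$, and let $\cV$ be the full category of curves of genus at most $g$ over $k_0$. Then the image of $\rho_{\cV}$ has index at least $2^{\aleph_0}$ in $\Aut(\gp|_{\cV})$.
\end{thmA}

For instance, the profinite fundamental groups of the punctured Riemann spheres admit non-trivial outer automorphisms that commute with all rational maps. We do not settle the analogue of Theorem \ref{thmC} over number fields, where wild inertia prevents the proof of Proposition \ref{prop:residual} from applying. We also make no claim about the pentagon relation, and hence none about the equality of $\widehat{GT}$ and $\Gal(\overline{\Q}/\Q)$.

To prove these results, we encode the morphisms of $\cV$ in a single locally compact group $H$ of field automorphisms and construct automorphisms of $H$. The steps are as follows:
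\begin{itemize}
\item In Section \ref{sec:groups}, we filter a perfect projective profinite group $N$ so that the layers are direct products indexed by finite sets of simple quotients of $N$ (cf.\ Corollary \ref{cor:filtration}).
\item In Section \ref{sec:lifting}, we assume that $N$ is normal in $H$ and that its simple quotients have \textit{compact} stabilizers. We show that suitable automorphisms of these stabilizers then come from an automorphism of $H$ that respects inertia (cf.\ Theorem \ref{thm:extension}). A character computation is deferred to Appendix \ref{app}.
\item In Section \ref{sec:admissible}, we define $H$ and show that an element of $H$ that stabilizes a three-point $S$-cover also preserves the associated Gauss absolute values (cf.\ Proposition \ref{prop:gauss}).
\item In Section \ref{sec:tate}, we place three such covers around the skeleton of a Tate curve. Their common stabilizer is compact, and this yields the required subgroup $N$ (cf.\ Proposition \ref{prop:N}).
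\item In Section \ref{sec:main}, we deduce the results stated above.
\end{itemize}

\section*{Notations and Conventions}

\subsection*{Groups}
Homomorphisms of topological groups are continuous. Subgroups, including commutator subgroups and subgroups given by generators, are closed. We put $[a,b]=aba^{-1}b^{-1}$. A finite group \textbf{involves} $S$ if $S$ is a quotient of one of its subgroups. The composition factors of a profinite group are those of its finite quotients.

A profinite group is \textbf{projective} if homomorphisms from it lift along all surjections of profinite groups. It suffices to test this on surjections of finite groups with abelian kernel, and the condition is equivalent to cohomological dimension at most one \cite[Chapter 7]{RZ}.

\subsection*{Curves and Function Fields}
A \textbf{curve} is a smooth, separated, geometrically connected variety of dimension one. Its genus is that of its smooth completion. Let $K'/K$ be a finite separable extension with Galois closure $\widetilde K$. Its \textbf{monodromy group} is $\Mon(K'/K)=\Gal(\widetilde K/K)$, and its \textbf{point stabilizer} is $\Gal(\widetilde K/K')$. The monodromy group of a non-constant morphism of curves is that of the extension of function fields over $k$. The monodromy group of a composite embeds in the wreath product of those of the factors, so $\cV_S$ is indeed a category.

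We fix an algebraic closure $F$ of a rational function field in one variable over $k$. A \textbf{function field} is a subfield $K\subset F$ that is finitely generated of transcendence degree one over $k$. Its \textbf{points} are those of its smooth projective model. We put
\[ G_K=\Gal(F/K),\qquad \cG=\Aut(F/k). \]
The group $\cG$ is locally compact, and by Artin's theorem its compact open subgroups are exactly the groups $G_K$. By Tsen's theorem, every subgroup of $G_K$ is projective.

A \textbf{place} is a non-trivial valuation of $F$ that is trivial on $k$. For $H\subset\cG$ and a place $\fp$, we write $H_\fp$ for the stabilizer of $\fp$ in $H$. Thus $(G_K)_\fp$ is an inertia group. For a finite set $\Lambda$ of points of $K$, let $\pi_\Lambda$ be the quotient of $G_K$ by the inertia groups at all other points. Then $G_K=\varprojlim\pi_\Lambda$, and $\pi_\Lambda$ has a profinite presentation
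\begin{equation}\label{eq:pres}
\Bigl\langle a_i,b_i,c_j\ \Bigm|\ \prod_i[a_i,b_i]\prod_jc_j=1\Bigr\rangle ,
\end{equation}
where $i$ runs from $1$ to the genus and $c_j$ generates an inertia group over the $j$-th point of $\Lambda$.

\section{Perfect Projective Groups}\label{sec:groups}

This section is purely group-theoretic. Let $N$ be a perfect projective profinite group and $\Sigma=\Sigma(N)$ the set of its maximal open normal subgroups. For $s\in\Sigma$, the quotient $N/s$ is non-abelian and simple.

\begin{lem}\label{lem:Ns}
The following assertions hold.
\begin{enumerate}
\item For $s\in\Sigma$, there is a smallest normal subgroup $N_s\subset N$ not contained in $s$. It is perfect, and it is contained in every $t\in\Sigma\setminus\{s\}$.
\item For $I\subset\Sigma$, let $N_I$ be generated by the $N_s$ with $s\in I$. Then $N/N_I$ is perfect and projective, and $\Sigma(N/N_I)=\Sigma\setminus I$. For $s\notin I$, the group $(N/N_I)_s$ is the image of $N_s$.
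\end{enumerate}
\end{lem}

\begin{proof}
If two normal subgroups surject onto $N/s$, then so does their commutator, and hence their intersection. By compactness, the intersection $N_s$ of all such subgroups surjects onto $N/s$. Both $[N_s,N_s]$ and $t$ are among these subgroups. This proves (i).

Consider a finite embedding problem for $N/N_I$ with abelian kernel. It has a solution on $N$. This solution maps the perfect group $N_I$ into the abelian kernel, so it factors through $N/N_I$. Thus $N/N_I$ is projective. The rest of (ii) follows from (i).
\end{proof}

For a finite non-empty $J\subset\Sigma$, put
\[ A_J=A_J(N)=\bigcap_{s\in J}N_s . \]
We omit braces around singletons. Identities of the following type are studied by homotopical methods, for abstract groups, in \cite{EM}.

\begin{prop}\label{prop:comm}
Let $J\subset\Sigma$ be finite and non-empty.
\begin{enumerate}
\item If $|J|\geq2$, then $A_J=\prod_{s\in J}[A_{J\setminus s},N_s]$.
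\item If $I\subset\Sigma\setminus J$, then $A_J(N)\to A_J(N/N_I)$ is surjective.
\item $[A_J,N]=A_J$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (i) and (ii) by induction on $|J|$, for all $N$ simultaneously. For $|J|=1$, assertion (ii) is part of Lemma \ref{lem:Ns}. For larger $J$, it follows from (i) for $N/N_I$ and from (ii) for smaller sets. So suppose that both assertions hold for sets with at most $n$ elements, and let $J=J'\sqcup t$ with $|J'|=n\geq1$. We prove (i) in three steps.

\emph{Step 1.} Let $J_1\subset\Sigma$ have at most $n+1$ elements. Let $x_s\in N/N_s$, for $s\in J_1$, be elements that agree pairwise in the groups $N/N_sN_{s'}$. We claim that they come from a single element of $N$. We may assume $|J_1|\geq2$. Choose $r\in J_1$ and, by induction on $|J_1|$, an element $x\in N$ that induces $x_s$ for all $s\neq r$. Then $x^{-1}x_r$ lies in $A_{J_1\setminus r}(N/N_r)$. By (ii) it lifts to some $a\in A_{J_1\setminus r}$, and $xa$ is the desired element. The same claim holds in every quotient $N/N_I$.

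\emph{Step 2.} For $I\subset J'$, we construct homomorphic sections
\[ \iota_I:N/N_{I\cup t}\to N/N_I \]
of the projections, such that $\iota_I$ induces $\iota_{I\cup s}$ modulo $N_s$ for every $s\in J'\setminus I$. We use descending induction on $I$. The maps $\iota_{I\cup s}$ and the identity define a homomorphism
\[ N/N_{I\cup t}\longrightarrow N/N_{I\cup t}\times\prod_{s\in J'\setminus I}N/N_{I\cup s}. \]
Its values are pairwise compatible families, so by Step 1 they lie in the image of $N/N_I$. Since $N/N_{I\cup t}$ is projective, the homomorphism lifts to $N/N_I$. This lift is $\iota_I$.

The section $\iota_\varnothing$ gives an idempotent endomorphism $\varepsilon$ of $N$ with kernel $N_t$, such that $\varepsilon(N_s)\subset N_s$ for $s\in J'$. Consequently,
\begin{equation}\label{eq:eps}
a^{-1}\varepsilon(a)\in A_{I\cup t}\qquad\text{for }\varnothing\neq I\subset J'\text{ and }a\in A_I .
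\end{equation}

\emph{Step 3.} Let $\Gamma\subset A_J$ be the right-hand side of (i). Since $\varepsilon$ kills $A_J$, it suffices to show that $\varepsilon(a)\equiv a$ modulo $\Gamma$ for all $a\in A_{J'}$.

Suppose that $J'=\{s\}$, so that $\Gamma=[N_s,N_t]$. The subgroup $\varepsilon(N_s)\Gamma\subset N_s$ is normal in $N=N_t\,\varepsilon(N)$ and surjects onto $N/s$. Hence it equals $N_s$. The congruence follows because $\varepsilon$ is idempotent and kills $\Gamma$.

Suppose that $n\geq2$. By induction, $A_{J'}$ is generated by the commutators $[a,b]$ with $s\in J'$, $a\in A_{J'\setminus s}$, and $b\in N_s$. By \eqref{eq:eps}, we have $\varepsilon(a)=aa'$ and $\varepsilon(b)=bb'$ with $a'\in A_{J\setminus s}$ and $b'\in A_{\{s,t\}}=[N_s,N_t]$. Modulo $\Gamma$, the element $a'$ centralizes $N_s$. Also $b'$ centralizes $A_{J'\setminus s}$ modulo $\Gamma$, since the three subgroups lemma gives
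\[ \bigl[A_{J'\setminus s},[N_s,N_t]\bigr]\subset[A_{J'},N_t]\,[A_{J\setminus s},N_s]\subset\Gamma . \]
Therefore $[aa',bb']\equiv[a,bb']\equiv[a,b]$. This proves (i) and (ii).

If $|J|=1$, then (iii) holds because $N_s$ is perfect. Otherwise, for $a\in A_{J\setminus s}$, the map $b\mapsto[a,b]$ is a homomorphism from the perfect group $N_s$ to the abelian group $A_J/[A_J,N]$. It is therefore trivial, and (iii) follows from (i).
\end{proof}

For finite $J\subset\Sigma$ and $n\geq0$, put
\[ K_J=N_{\Sigma\setminus J},\qquad N^{(n)}=\bigcap_{|J|\leq n}K_J . \]
For $J\neq\varnothing$, let $B_J$ be the image of $A_J$ in $N/K_J$.

\begin{cor}\label{cor:filtration}
We have $N^{(0)}=N$ and $\bigcap_nN^{(n)}=1$. For $n\geq1$, the maps $N\to N/K_J$ induce an isomorphism
\[ N^{(n-1)}/N^{(n)}\xrightarrow{\ \sim\ }\prod_{|J|=n}B_J . \]
If $|J|=n$, then the group $A=K_JN^{(n-1)}$ satisfies $[A,N]=A$.
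\end{cor}

\begin{proof}
The group $N_\Sigma$ lies in no $s\in\Sigma$, so it equals $N$. An open normal subgroup $U\subset N$ lies in only finitely many $s$, and it contains $N_s$ for all other $s$. So $U$ contains some $K_J$.

Let $|J|=n$. For $s\in J$ we have $N^{(n-1)}\subset K_{J\setminus s}=K_JN_s$. Hence the image of $N^{(n-1)}$ in $N/K_J$ lies in $A_J(N/K_J)$, which is $B_J$ by Proposition \ref{prop:comm} (ii). On the other hand, $A_J\subset K_{J'}$ whenever $J\not\subset J'$. So $A_J$ lies in $N^{(n-1)}$ and maps onto the single factor $B_J$ of the product. This gives the isomorphism. It also shows that $A=K_JA_J$. Since $K_J$ is perfect, the last assertion follows from Proposition \ref{prop:comm} (iii).
\end{proof}

\section{Locally Inner Homomorphisms}\label{sec:lifting}

Here we construct automorphisms of open subgroups of $\cG$, first of compact ones (Proposition \ref{prop:lift}) and then of non-compact ones (Theorem \ref{thm:extension}).

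\begin{defi}
Let $H\subset\cG$ be an open subgroup, and let $A\subset N$ be compact normal subgroups of $H$. A homomorphism $\varphi:H\to H/A$ is \textbf{locally inner} (with respect to $N$) if it lifts the projection $H\to H/N$ and, for every place $\fp$, there is an $n_\fp\in N/A$ such that
\[ \varphi(h)=n_\fp\,h\,n_\fp^{-1}\qquad(h\in H_\fp). \]
Such a family $(n_\fp)$ is a \textbf{framing} if $n_{h\fp}=\varphi(h)\,n_\fp\,h^{-1}$ for all $h\in H$ and all $\fp$.
\end{defi}

A framing always exists: choose $n_\fp$ for one place in each $H$-orbit, and define the others by the last formula. The locally inner automorphisms of $H$ form a group.

For the tripod, the argument of the next lemma appears in \cite[Proposition I.2]{Sch26}.

\begin{lem}\label{lem:surj}
Let $\tau$ be an endomorphism of $G_K$ that agrees on each inertia group with some inner automorphism of $G_K$. Then $\tau$ is an automorphism.
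\end{lem}

\begin{proof}
For $\Lambda\neq\varnothing$, the map $\tau$ induces an endomorphism of $\pi_\Lambda$. Suppose that its image lies in an open subgroup $\pi'$, and consider the corresponding cover. Each $\tau(c_j)$ is a conjugate of $c_j$ lying in $\pi'$. So it generates an inertia group at an unramified cusp of the cover over the $j$-th point of $\Lambda$. By \eqref{eq:pres}, the product of the $\tau(c_j)$ is trivial in $(\pi')^{\mathrm{ab}}$. But inertia generators at a proper subset of the cusps form part of a basis of $(\pi')^{\mathrm{ab}}$. Hence the cover has no other cusps, and its degree is one.

Thus $\tau$ is surjective on the finitely generated profinite group $\pi_\Lambda$, and hence bijective. Now pass to the limit over $\Lambda$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $G\subset\cG$ be a compact open subgroup. Let $A\subset N$ be normal subgroups of $G$ such that $N$ is perfect and $[A,N]=A$. Let $\varphi:G\to G/A$ be surjective and locally inner, with framing $(n_\fp)$. Then $\varphi$ lifts to an automorphism $\tau$ of $G$ that acts on each $G_\fp$ as conjugation by a lift of $n_\fp$ to $N$.
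\end{prop}

\begin{proof}
For an open normal subgroup $U\subset G$, let $\Psi_U$ be the set of lifts $G\to G/(A\cap U)$ of $\varphi$ that act on each $G_\fp$ as conjugation by a lift of $n_\fp$. We show that $\Psi_U$ is finite and non-empty. An element of $\varprojlim\Psi_U$ is then an endomorphism of $G$. It has the required local behavior by compactness, and it is an automorphism by Lemma \ref{lem:surj}.

Put $\Gamma=G/U$, $B=AU/U$, and $M=NU/U$. Since
\[ G/(A\cap U)=G/A\times_{G/AU}\Gamma, \]
an element of $\Psi_U$ is the same as a lift $\psi:G\to\Gamma$ of $\varphi$ modulo $AU$ that satisfies the corresponding local conditions. Because $(n_\fp)$ is a framing, the conditions at $G$-conjugate places are equivalent. Choose $\Lambda$ so that $G\to\Gamma$ factors through $\pi_\Lambda$. The conditions outside $\Lambda$ say that $\psi$ factors through $\pi_\Lambda$. In particular, $\Psi_U$ is finite.

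Regard the generators in \eqref{eq:pres} as elements of $\Gamma$. Let $\alpha_i,\beta_i\in\Gamma$ lift the images of $\varphi(a_i),\varphi(b_i)$ in $\Gamma/B$. Put $\delta_j=m_jc_jm_j^{-1}$, where $m_j\in M$ lifts the image of $n_\fp$ for a place $\fp$ belonging to $c_j$. We must solve
\begin{equation}\label{eq:word}
\prod_i[u_i\alpha_i,v_i\beta_i]\prod_jw_j\delta_jw_j^{-1}=1,\qquad u_i,v_i,w_j\in B .
\end{equation}
The same equation with $(a_i,b_i,c_j)$ in place of $(\alpha_i,\beta_i,\delta_j)$ has the trivial solution. Both tuples generate $\Gamma/B$, because $\varphi$ is surjective. By Lemma \ref{lem:count}, it now suffices to arrange the following condition:
\begin{itemize}
\item[$(\dagger)$] Every $\Gamma$-invariant irreducible representation of $B$ extends to a projective representation of $\Gamma$ whose factor set is a normalized cocycle inflated from $\Gamma/M$.
\end{itemize}

By Clifford theory, each of these finitely many representations extends with a factor set inflated from $\Gamma/B$. It thus defines a class in $H^2(G/AU,\Q/\Z)$, and $(\dagger)$ holds if these classes come from $G/NU$. Since $N$ is perfect, $H^1(N/A,\Q/\Z)=0$. The exact sequence
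\[ H^1(A,\Q/\Z)^N\to H^2(N/A,\Q/\Z)\to H^2(N,\Q/\Z) \]
has trivial outer terms, since $[A,N]=A$ and $N$ is projective. By the Hochschild--Serre spectral sequence, inflation is therefore an isomorphism $H^2(G/N,\Q/\Z)\cong H^2(G/A,\Q/\Z)$. Hence, for a small enough open normal subgroup $U'\subset U$, the inflations of our classes to $G/AU'$ come from $G/NU'$. Replace $U$ by $U\cap AU'$. This changes neither $A\cap U$ nor $\Psi_U$, and it replaces $AU$ and $NU$ by $AU'$ and $NU'$. Now $(\dagger)$ holds.
\end{proof}

The next proof uses the non-abelian form of Shapiro's lemma (cf.\ \cite{GK}), which we spell out in order to keep track of the places.

\begin{thm}\label{thm:extension}
Let $H\subset\cG$ be an open subgroup and $N\subset H$ a compact perfect normal subgroup. Assume that the stabilizer $H_s$ of every $s\in\Sigma(N)$ is compact and open. For one $s$ in each $H$-orbit, let $\tau_s$ be a locally inner automorphism of $H_s$ with $\tau_s(s)=s$. Then there is a locally inner automorphism $\sigma$ of $H$ such that, for each of these $s$,
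\[ \sigma(h)\equiv\tau_s(h)\pmod{s}\qquad(h\in H_s). \]
\end{thm}

\begin{proof}
The group $N$ is projective, so Section \ref{sec:groups} applies. We construct compatible automorphisms $\sigma_n$ of $H/N^{(n)}$ that are locally inner as maps from $H$ and that, for $n\geq1$, fix every $s\in\Sigma$. Let $\sigma_0$ be the identity. Suppose that $\sigma_{n-1}$ is given, and choose a framing $(n_\fp)$ for it. Choose representatives of the $H$-orbits of $n$-element subsets $J\subset\Sigma$, using the given ones if $n=1$. The setwise stabilizer $H_J$ is compact and open.

\emph{Step 1: lifting on stabilizers.} For each representative $J$, there is an automorphism $\tau_J$ of $H_J$ with the following properties:
\begin{itemize}
\item it agrees with $\sigma_{n-1}$ modulo $A=K_JN^{(n-1)}$;
\item it acts on each $H_J\cap H_\fp$ as conjugation by an element congruent to $n_\fp$ modulo $A$;
\item it fixes each $s\in J$.
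\end{itemize}
For $n=1$ take $\tau_s$. For $n\geq2$ use Corollary \ref{cor:filtration} and Proposition \ref{prop:lift}; the last property then holds because $A\subset s$. In both cases $\tau_J$ preserves $N$, and hence $K_J$ and $A_J$.

\emph{Step 2: lifting on $H$.} Put
\[ \cE=\{(h,e)\in H\times H/N^{(n)}\mid e\equiv\sigma_{n-1}(h)\bmod N^{(n-1)}\}. \]
This is an extension of $H$ by $\cB=\prod_{|J|=n}B_J$, and conjugation by $(h,e)$ carries $B_J$ to $B_{hJ}$. For a representative $J$, put
\[ \cS_J=\{(h,e)\in\cE\mid h\in H_J,\ e\equiv\tau_J(h)\bmod K_J\}. \]
This subgroup surjects onto $H_J$ and meets $\cB$ in $\prod_{J'\neq J}B_{J'}$. The disjoint union of the spaces $\cE/\cS_J$ maps equivariantly onto the set of all $n$-element subsets of $\Sigma$. On the fiber $X_J$ over any $J$, the group $\cB$ acts through a simply transitive action of $B_J$. Thus $\cE$ acts on $X=\prod_{|J|=n}X_J$, and $\cB$ acts simply transitively on $X$.

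Choose $x\in X$ whose component at each representative $J$ is the trivial coset. Its stabilizer is a closed complement to $\cB$ in $\cE$. As $\cB$ is compact, this complement is the graph of a continuous lift $\tilde\sigma:H\to H/N^{(n)}$ of $\sigma_{n-1}$. For each representative $J$, we have $\tilde\sigma\equiv\tau_J$ modulo $K_J$ on $H_J$.

In particular, $\tilde\sigma$ induces an automorphism of $N/K_J$ that preserves $B_J$ and each $s\in J$. By conjugation, the same holds for every $J$ with $n$ elements. Therefore $\tilde\sigma$ kills $N^{(n)}$ and acts on $\cB$ by an automorphism of each factor. So it induces an automorphism $\sigma_n$ of $H/N^{(n)}$ that fixes every $s\in\Sigma$.

\emph{Step 3: the places.} For a lift $\tilde n\in N/N^{(n)}$ of $n_\fp$, consider
\[ \Delta_\fp=\{(h,\tilde nh\tilde n^{-1})\mid h\in H_\fp\}\subset\cE . \]
Changing the lift amounts to conjugating $\Delta_\fp$ by $\cB$. So it suffices to show that $\Delta_\fp$ has a fixed point in $X$: for a suitable lift it then fixes $x$, and so lies in the graph of $\tilde\sigma$.

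Such a fixed point exists as soon as, for every $J$, the stabilizer of $J$ in $\Delta_\fp$ has a fixed point in $X_J$. Since $(n_\fp)$ is a framing, $(h,e)$ conjugates $\Delta_\fp$ to a $\cB$-conjugate of $\Delta_{h\fp}$. We may therefore assume that $J$ is a representative. By Step 1, for a suitable lift $\tilde n$, the stabilizer of $J$ in $\Delta_\fp$ lies in $\cS_J$, and so it fixes the trivial coset. Thus $\sigma_n$ is locally inner.

Finally, put $\sigma=\varprojlim\sigma_n$. For each $\fp$, the elements of $N$ that induce $\sigma_n$ on $H_\fp$ form a decreasing sequence of non-empty compact sets. Hence $\sigma$ is locally inner. The congruence follows from the case $n=1$ of Step 2, since $K_{\{s\}}\subset s$.
\end{proof}

\section{Admissible Extensions}\label{sec:admissible}

We now define the group $H$ to which Theorem \ref{thm:extension} will be applied. The following result is needed only for Theorem \ref{thmC}.

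\begin{thm}[Neftin--Zieve]\label{thm:NZ}
For every $g\geq0$ there is a finite set $\mathcal{F}_g$ of simple groups with the following property. Let $K'/K$ be an extension of one-variable function fields over an algebraically closed field of characteristic zero. Assume that it has no proper intermediate field and that $K'$ has genus at most $g$. Then every non-abelian composition factor of its monodromy group, or of its point stabilizer, is alternating or belongs to $\mathcal{F}_g$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1 and Remark 1.3]{NZ}, if the degree $n$ is large in terms of $g$, then the monodromy group is solvable, or is $A_n$ or $S_n$, or is $A_\ell$ or $S_\ell$ acting on two-element subsets, or lies between $A_\ell^2$ and $S_\ell\wr S_2$ in the product action. In these cases all non-abelian composition factors in question are alternating. The remaining degrees contribute finitely many groups.
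\end{proof}

\begin{assumption}\label{ass}
For the rest of the paper, we fix an integer $g\geq0$, a non-abelian finite simple group $S$, a non-archimedean absolute value on $k$, and an element $\lambda\in k$, in one of the following two ways:
\begin{enumerate}[label=(\Alph*)]
\item The group $S$ is arbitrary. The absolute value extends the $p$-adic one for a prime $p\nmid6|S|$, and $\lambda$ is a primitive $p$-th root of unity.
\item The group $S$ is neither alternating nor in $\mathcal{F}_g$. The element $\lambda\in k_0$ is transcendental over $\Q$, the absolute value is trivial on $\Q$, and $|\lambda-1|<1$.
\end{enumerate}
Such absolute values exist, as one sees by choosing a transcendence basis of $k$. In both cases $0<|\lambda-1|<1$, and $6|S|$ is invertible in the residue field $\kappa$ of $k$.
\end{assumption}

\begin{defi}
An inclusion $K\subset K'$ of function fields is \textbf{admissible} if $\Mon(K'/K)$ does not involve $S$, or if we are in case (B) and $K'$ has genus at most $g$. Admissible inclusions generate a $\cG$-invariant equivalence relation on the set of function fields. We fix the class $\cP$ of a rational function field and write $H\subset\cG$ for its stabilizer.
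\end{defi}

An element of $\cG$ lies in $H$ as soon as it maps one member of $\cP$ to another. In particular, $G_K\subset H$ for all $K\in\cP$, and $H$ is open.

For a profinite group $G$, let $R(G)$ be the smallest normal subgroup such that $S$ is not a composition factor of $G/R(G)$. Every surjection $G\to S$ remains surjective on $R(G)$. Moreover,
\begin{equation}\label{eq:R}
R(G')=R(G)\quad\text{if $G'\subset G$ is normal and $S$ is not a composition factor of $G/G'$.}
\end{equation}
Indeed, $R(G')$ is normal in $G$, and neither $G/R(G')$ nor the normal subgroup $G'/R(G)$ of $G/R(G)$ has $S$ as a composition factor.

Let $\mathcal W$ be the set of absolute values on $F$ that extend the one on $k$ and whose residue field is transcendental over $\kappa$. For $w\in\mathcal W$, let $D_w\subset\cG$ be its stabilizer.

\begin{prop}\label{prop:residual}
The groups
\[ N_0=R(G_K),\qquad R_w=R(D_w\cap G_K)\quad(w\in\mathcal W) \]
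do not depend on $K\in\cP$. In particular, $N_0$ is normal in $H$, and $hR_wh^{-1}=R_{hw}$ for $h\in H$.
\end{prop}

\begin{proof}
Let $K\subset K'$ be admissible, with Galois closure $\widetilde K$. Suppose first that $\Mon(K'/K)$ does not involve $S$, and let $D$ be $\cG$ or $D_w$. Then $D\cap G_{\widetilde K}$ is normal in both $D\cap G_K$ and $D\cap G_{K'}$, and both quotients embed in $\Mon(K'/K)$. So \eqref{eq:R} applies.

Now suppose that we are in case (B) and that $K'$ has genus at most $g$. All intermediate fields have genus at most $g$. Applying Theorem \ref{thm:NZ} and \eqref{eq:R} to each step of a maximal chain of intermediate fields, we get $R(G_K)=R(G_{K'})$.

The value group of $w$ is that of $k$, and the residue characteristic is zero. So $w$ has trivial inertia, and $D_w\cap G_K$ and $D_w\cap G_{K'}$ are the absolute Galois groups of the residue fields of $K$ and $K'$. These residue fields are one-variable function fields over $\kappa$. The genus of such a residue field is at most that of the field itself \cite{GMP}. Hence the preceding paragraph applies to them as well.
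\end{proof}

Every finite simple group is generated by two elements. So we may fix a connected $S$-Galois cover of $\PP^1_k$ branched over $\{0,1,\infty\}$. For $f\in F\setminus k$ it defines, up to conjugation, a surjection
\[ \mu_f:G_{k(f)}\to S . \]
Let $\mathcal W(f)\subset\mathcal W$ be the set of $w$ that restrict on $k[f]$ to the Gauss norm $\sum a_jf^j\mapsto\max|a_j|$.

\begin{lem}\label{lem:goodred}
For $w\in\mathcal W$, we have $\mu_f(D_w\cap G_{k(f)})=S$ if and only if $w\in\mathcal W(f)$.
\end{lem}

\begin{proof}
Since $|S|$ is invertible in $\kappa$, the cover has good reduction (\cite[Expos\'e XIII]{SGA1}, \cite{Bec}). That is, it extends over the valuation ring of $k$ to a finite cover of $\PP^1$ by a smooth proper curve, and $S$ acts faithfully on the connected special fiber. If $w\in\mathcal W(f)$, then the center of $w$ on this model is the generic point of the special fiber. The residue degree is then $|S|$, so the decomposition group is $S$. Otherwise the center is a closed point of the special fiber. The decomposition group fixes this point, and so it is cyclic by tameness.
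\end{proof}

\begin{prop}\label{prop:gauss}
Let $k(f)\in\cP$, and suppose that $h\in H$ normalizes $N_0\cap\ker\mu_f$. Then $\mathcal W(h(f))=\mathcal W(f)$.
\end{prop}

\begin{proof}
Put $K=k(f)$. Identify $N_0/(N_0\cap\ker\mu_f)$ with $S$ by means of $\mu_f$, and let $\alpha\in\Aut(S)$ be induced by $h$. For $\gamma\in G_K\cap h^{-1}G_Kh$ we have
\[ \mu_f(h\gamma h^{-1})=\alpha(\mu_f(\gamma)), \]
since both sides induce the same inner automorphism of the center-free group $S$.

Let $w\in\mathcal W(f)$. By Lemma \ref{lem:goodred}, $\mu_f(R_w)=S$. Both $K$ and $h^{-1}K$ lie in $\cP$, so Proposition \ref{prop:residual} gives $R_w\subset G_K\cap h^{-1}G_Kh$. Hence $\mu_f(R_{hw})=S$, and $hw\in\mathcal W(f)$ by Lemma \ref{lem:goodred}. The same holds for $h^{-1}$. Thus $\mathcal W(h(f))=h\mathcal W(f)=\mathcal W(f)$.
\end{proof}

\section{Correspondences on a Tate Curve}\label{sec:tate}

The aim of this section is to find a normal subgroup of $H$ that satisfies the hypotheses of Theorem \ref{thm:extension} (cf.\ Proposition \ref{prop:N}).

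Let $E$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$ over $k$. As a quadratic extension of $k(x)$, its function field can be realized as a member $k(E)$ of $\cP$. We write $G_E$ for $G_{k(E)}$, and similarly for covers of $E$.

We have $|j(E)|>1$. So the Berkovich space of $E$ over the completion $\hat k$ is a Tate curve $E^{\an}=\mathbb G_m^{\an}/q^{\Z}$. Let $\xi_0\in E^{\an}$ be the image of the Gauss point of $\mathbb G_m^{\an}$. Let $P\in E(k)$ be the point of order three given by a cube root of $q$. For $i\in\Z/3\Z$, let $\xi_i$ be the translate of $\xi_0$ by $iP$. These three points cut the skeleton of $E^{\an}$, which is a circle, into three arcs. Each connected component of
\[ E^{\an}\setminus\{\xi_0,\xi_1,\xi_2\} \]
is an open disc with one boundary point or an open annulus with two boundary points (cf.\ \cite{BPR}).

\begin{lem}\label{lem:fi}
There are functions $f_0,f_1,f_2\in k(E)$ of degree two such that $f_i^{-1}\{0,1,\infty\}\subset E[6]$, and such that $\xi_i$ is the only point that $f_i$ maps to the Gauss point of $\PP^1$.
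\end{lem}

\begin{proof}
Tate's function
\[ \wp(u)=\sum_{n\in\Z}\frac{q^nu}{(1-q^nu)^2}-2\sum_{n\geq1}\frac{nq^n}{1-q^n} \]
is even, and its only pole on $E$ is a double pole at the origin \cite[Chapter V, \S3]{Sil}. For $|u|=1$, it differs from $u/(1-u)^2$ by at most $|q|$. Let $\omega$ be a primitive cube root of unity. Then $\wp(-1)$ and $\wp(\omega)$ reduce to the distinct elements $-1/4$ and $-1/3$ of $\kappa$. Put
\[ f_0=\frac{\wp-\wp(-1)}{\wp(\omega)-\wp(-1)} . \]
Its fibers over $0,1,\infty$ lie in $E[6]$; in particular, it is defined over $k$. Its reduction at $\xi_0$ is a rational function of degree two. Since $f_0$ itself has degree two, $\xi_0$ is the only preimage of the Gauss point. Define $f_1$ and $f_2$ by translation.
\end{proof}

\begin{lem}\label{lem:translation}
Let $h\in\cG$ satisfy $\mathcal W(h(f_i))=\mathcal W(f_i)$ for all $i\in\Z/3\Z$. Then $h$ preserves $k(E)$ and acts on it by a translation of $E$.
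\end{lem}

\begin{proof}
Let $Z$ be the smooth projective curve with function field $k(E)\cdot h(k(E))$. Let $p_1,p_2:Z\to E$ be given by the inclusion and by $h$, so that $f_i\circ p_1=f_i$ and $f_i\circ p_2=h(f_i)$. A point of $Z^{\an}$ over $\xi_i$ defines an absolute value on $k(Z)$, which extends to $F$. Since $k$ is dense in $\hat k$, the hypothesis and Lemma \ref{lem:fi} show that
\[ p_1^{-1}(\xi_i)=p_2^{-1}(\xi_i). \]
Call this set $\Xi_i$.

For $Q\in E(k)$, let $c(Q)\subset\Z/3\Z$ be the set of $i$ such that $\xi_i$ is a boundary point of the component of $E^{\an}\setminus\{\xi_0,\xi_1,\xi_2\}$ containing $Q$. This is a non-empty proper subset. Hence
\[ c(Q+P)=c(Q)+1\neq c(Q). \]
Let $z\in Z(k)$, and let $V$ be the component of $Z^{\an}\setminus\bigcup_i\Xi_i$ containing $z$. The maps $p_j:Z^{\an}\to E^{\an}$ are open and proper. So $p_j(V)$ is the entire component containing $p_j(z)$, and $p_j(\overline V)$ is its closure. It follows that
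\[ c(p_1(z))=\{i\mid\overline V\cap\Xi_i\neq\varnothing\}=c(p_2(z)). \]
Thus the morphism $p_2-p_1:Z\to E$ omits the value $P$. As $Z$ is projective, this morphism is constant.
\end{proof}

Let $Y\to E$ be the Galois cover of smooth projective curves defined by
\[ G_Y=G_E\cap\ker\mu_{f_0}\cap\ker\mu_{f_1}\cap\ker\mu_{f_2}. \]
Each $\mu_{f_i}$ is surjective on $N_0\subset G_E$. So $N_0\not\subset G_Y$. Moreover, $\mu_{f_0}$ defines a non-abelian, hence ramified, cover of $E$. In particular, $Y$ has genus at least two.

\begin{cor}\label{cor:compact}
The normalizer $C$ of $N_0\cap G_Y$ in $H$ contains $G_E$ as a subgroup of finite index.
\end{cor}

\begin{proof}
The group $C$ permutes the finitely many subgroups between $N_0\cap G_Y$ and $N_0$. So the elements of $C$ that normalize each $N_0\cap\ker\mu_{f_i}$ form a subgroup $C'\supset G_E$ of finite index. By Proposition \ref{prop:gauss} and Lemma \ref{lem:translation}, $C'$ normalizes $G_E$, and $C'/G_E$ is a group of translations of $E$. Moreover, $C'$ normalizes $G_E\cap\ker\mu_{f_0}$, since this is the centralizer of $N_0/(N_0\cap\ker\mu_{f_0})$ in $G_E$. So the translations preserve the finite non-empty branch locus of the corresponding cover. There are only finitely many such translations.
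\end{proof}

Thus $C=G_L$ for a function field $L\subset k(E)$. Choose points $Q_1,Q_2\in Y$ lying over torsion points of $E$, such that the points of $L$ below them are distinct and are not branch points of $k(Y)/L$.

Fix an integer $i_0\geq3$. For $i\geq i_0$, put
\[ T_i=\mathrm{SL}_2(\mathbb F_{2^i}). \]
These groups are simple and pairwise non-isomorphic, and their Schur multipliers are trivial. Let $\iota\in\mathrm{SL}_2(\mathbb F_2)$ be an involution. In the presentation \eqref{eq:pres} for $Y$ and $\Lambda=\{Q_1,Q_2\}$, send $a_1,a_2$ to generators of $T_i$, send $c_1,c_2$ to $\iota$, and send the other generators to $1$. We obtain a surjection
\[ \nu_i:G_Y\to T_i \]
that is ramified exactly at $Q_1$ and $Q_2$.

\begin{lem}\label{lem:nodescent}
Let $A\subset G_Y$ be a normal subgroup of $C$ with $\nu_i(A)=T_i$. Then the normalizer of $A\cap\ker\nu_i$ in $C$ is $G_Y$.
\end{lem}

\begin{proof}
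The normalizer is $G_{L'}$ for a field $L\subset L'\subset k(Y)$. Its action on $A/(A\cap\ker\nu_i)\cong T_i$ is a homomorphism $G_{L'}\to\Aut(T_i)$ that extends $\nu_i$. This homomorphism is ramified at the point $Q'$ of $L'$ below $Q_1$, while $k(Y)/L'$ is unramified over $Q'$. Hence $\nu_i$ is ramified at all of the $[k(Y):L']$ points over $Q'$. Since $Q_2$ is not among them, $L'=k(Y)$.
\end{proof}

\begin{prop}\label{prop:N}
There is a normal subgroup $N$ of $H$, contained in $N_0\cap G_Y$, with the following properties:
\begin{enumerate}
\item $\nu_i(N)=T_i$ for all $i\geq i_0$.
\item The subgroups $s_i=N\cap\ker\nu_i$ represent the $H$-orbits of maximal open normal subgroups of $N$. In particular, $N$ is perfect.
\item The stabilizer of $s_i$ in $H$ is $G_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
First, we show that $\nu_i(N_0\cap G_Y)=T_i$. Choose $a\in N_0\setminus G_Y$. It acts on $Y$ as a deck transformation over $E$, and it moves $Q_1$ out of $\{Q_1,Q_2\}$. So $\nu_i$ and $\gamma\mapsto\nu_i(a\gamma a^{-1})$ have different kernels, and together they map $G_Y$ onto $T_i\times T_i$. Hence $\nu_i([\gamma,a])$ takes every value in $T_i$ as $\gamma$ runs over $G_Y$. These commutators lie in $N_0\cap G_Y$.

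Next, let $N_1\subset N_0\cap G_Y$ be the intersection of the kernels of all surjections $N_0\to S$. It is normal in $H$, so $\nu_i(N_1)$ is trivial or equal to $T_i$. The quotient $N_0/N_1$ is a product of copies of $S$, and hence all of its subnormal subgroups are normal. If $\nu_i(N_1)$ were trivial, then $N_0\cap\ker\nu_i$ would therefore be normal in $N_0$. This contradicts Lemma \ref{lem:nodescent} for $A=N_0\cap G_Y$, because $N_0\subset C$ and $N_0\not\subset G_Y$. Thus $\nu_i(N_1)=T_i$.

By Zorn's lemma and compactness, there is a minimal normal subgroup $N$ of $H$ among those that lie in $N_1$ and satisfy (i). Let $s$ be a maximal open normal subgroup of $N$. By minimality, the intersection of the $H$-conjugates of $s$ lies in some $s_i$. The normal subgroups of $N$ that surject onto $N/s_i$ are closed under intersection, as in the proof of Lemma \ref{lem:Ns}. So one conjugate of $s$ lies in $s_i$, and hence equals $s_i$. The $s_i$ are pairwise non-conjugate because the $T_i$ are pairwise non-isomorphic. This proves (ii).

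By Lemma \ref{lem:nodescent} for $A=N$, the normalizer of $s_i$ in $C$ is $G_Y$. In particular, its normalizer in $N_0$ is $N_0\cap G_Y$. So any element of $H$ that stabilizes $s_i$ normalizes $N_0\cap G_Y$. It thus lies in $C$, and therefore in $G_Y$. This proves (iii).
\end{proof}

\section{Non-Galois Automorphisms}\label{sec:main}

We keep the notation of Sections \ref{sec:admissible} and \ref{sec:tate}. Let $\cV$ be $\cV_S$ in case (A), and the full category of curves of genus at most $g$ in case (B). Every non-constant morphism of $\cV$ gives an admissible inclusion. Write $\cA$ for the group of automorphisms of $H$ that are locally inner with respect to the subgroup $N$ of Proposition \ref{prop:N}.

\begin{lem}\label{lem:functor}
Restriction to the subgroups $G_K$, for $K\in\cP$, induces a homomorphism
\[ \cA\to\Aut(\gp|_{\cV}),\qquad\sigma\mapsto(\sigma_X)_X . \]
Every $\sigma_X$ acts trivially on $\gp(X)^{\mathrm{ab}}$.
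\end{lem}

\begin{proof}
Let $\sigma\in\cA$ and $X\in\cV$. If $k(X)$ is not $k$-isomorphic to a member of $\cP$, put $\sigma_X=1$. Otherwise choose an isomorphism $k(X)\cong K\in\cP$. Then $\gp(X)$ is the quotient of $G_K$ by the inertia groups at the points of $X$. Since $N\subset G_K$ and $\sigma$ is trivial modulo $N$, the automorphism $\sigma$ preserves $G_K$. It maps every inertia group onto a $G_K$-conjugate. So it induces an element $\sigma_X\in\Out(\gp(X))$. This element is trivial on the abelianization because $N$ is perfect.

A second isomorphism $k(X)\cong K'\in\cP$ differs from the first by some $h\in\cG$ with $hK=K'$, and then $h\in H$. Write $\sigma(h)=nh$ with $n\in N\subset G_{K'}$. The identity
\[ \sigma(h\gamma h^{-1})=n\cdot h\sigma(\gamma)h^{-1}\cdot n^{-1} \]
shows that $\sigma_X$ does not depend on the choice.

Let $X\to X'$ be a non-constant morphism of $\cV$. By admissibility, $k(X)$ is isomorphic to a member of $\cP$ if and only if $k(X')$ is. If so, we may compute $\sigma_X$ and $\sigma_{X'}$ from a single embedding $k(X)\to F$, and compatibility is clear. Constant morphisms induce trivial homomorphisms and impose no condition.
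\end{proof}

Put $X_0=\TT$ in case (A), and $X_0=\PP^1\setminus\{0,1,\lambda,\infty\}$ in case (B).

\begin{prop}\label{prop:continuum}
The image of $\cA$ in $\Out(\gp(X_0))$ has cardinality $2^{\aleph_0}$.
\end{prop}

\begin{proof}
The upper bound holds because $\gp(X_0)$ is finitely generated. Let $\theta=(\theta_i)_{i\geq i_0}$ be a family of field automorphisms of the groups $T_i$. There are $2^{\aleph_0}$ such families.

We have $G_Y/s_i=G_Y/N\times T_i$. Let $\varphi_i:G_Y\to G_Y/s_i$ be the surjection whose components are the projection and $\theta_i\circ\nu_i$. The image of an inertia group under $\nu_i$ is trivial or is generated by some $t\iota t^{-1}$. Since $\theta_i(\iota)=\iota$, the map $\theta_i$ acts on this element as conjugation by $\theta_i(t)t^{-1}$. So $\varphi_i$ is locally inner. Also $[s_i,N]=s_i$, because $N$ is perfect and $T_i$ has trivial Schur multiplier. By Proposition \ref{prop:lift}, $\varphi_i$ lifts to a locally inner automorphism of $G_Y$, and this lift preserves $s_i=\ker\varphi_i$. Proposition \ref{prop:N} and Theorem \ref{thm:extension} now give an element $\sigma^\theta\in\cA$ with
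\begin{equation}\label{eq:theta}
\nu_i\circ\sigma^\theta|_{G_Y}=\theta_i\circ\nu_i\qquad(i\geq i_0).
\end{equation}

Choose a positive multiple $m$ of $6$ such that $Q_1$ and $Q_2$ lie over $E[m]$. Define $\beta\in k(E)$ to be $x^p\circ[m]$ in case (A), and $x\circ[m]$ in case (B). The extension $k(E)/k(\beta)$ is solvable, so $k(\beta)\in\cP$. The map $\beta$ is unramified over $X_0$ and sends $E[m]$ to $\infty$. By Lemma \ref{lem:fi}, the curve $Y$ and its covers defined by the $\nu_i$ are unramified over $E\setminus E[m]$, and hence over $X_0$. Therefore $G_Y$ is the preimage in $G_{k(\beta)}$ of an open subgroup $\Pi_Y$ of $\Pi=\gp(X_0)$, and every $\nu_i$ factors through $\Pi_Y$.

Suppose that $\sigma^\theta$ and $\sigma^{\theta'}$ have the same image in $\Out(\Pi)$. Then there is a $\gamma\in\Pi$ with $\sigma^{\theta'}(a)=\sigma^\theta(\gamma a\gamma^{-1})$ for all $a\in\Pi$. Both automorphisms preserve $\Pi_Y$, so $\gamma$ normalizes $\Pi_Y$. By \eqref{eq:theta},
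\[ \nu_i(\gamma a\gamma^{-1})=\theta_i^{-1}\theta_i'(\nu_i(a))\qquad(a\in\Pi_Y). \]
Field automorphisms inject into $\Out(T_i)$. So $\theta'$ is determined by $\theta$ and the coset $\gamma\Pi_Y$. Thus the map $\theta\mapsto\sigma^\theta_{X_0}$ has finite fibers.
\end{proof}

We can now prove the results of the Introduction. A dessin d'enfant is a conjugacy class of open subgroups of $\gp(\TT)$, and its genus is that of the corresponding cover.

\begin{thm}\label{thm:mainA}
Let $S$ be a non-abelian finite simple group and $g\geq0$. The image of $\Aut(\gp|_{\cV_S})$ in $\Out(\gp(\TT))$ contains a subgroup of cardinality $2^{\aleph_0}$ that fixes every dessin of genus at most $g$ and meets the image of $\Gal(\overline{\Q}/\Q)$ trivially.
\end{thm}

\begin{proof}
We work in case (A). By the Guralnick--Thompson conjecture, whose proof was completed in \cite{FM}, only finitely many simple groups other than cyclic and alternating ones are composition factors of monodromy groups of covers of $\PP^1$ of genus at most $g$. Choose $i_0$ so that no $T_i$ with $i\geq i_0$ is among them. We show that the image of $\cA$ has the required properties. Its cardinality is given by Proposition \ref{prop:continuum}.

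Identify $k(\TT)$ with some $K\in\cP$, and let $K'\supset K$ have genus at most $g$. The image of $N$ in $\Mon(K'/K)$ is normal. If it were non-trivial, it would have some $T_i$ as a quotient by Proposition \ref{prop:N} (ii), contrary to the choice of $i_0$. So $N\subset G_{K'}$, and $\cA$ preserves $G_{K'}$. Hence $\cA$ fixes every dessin of genus at most $g$.

The last assertion follows because $\Gal(\overline{\Q}/\Q)$ acts faithfully on the dessins of genus zero, by a theorem of Lenstra \cite{Sch94}.
\end{proof}

\begin{cor}\label{cor:mainB}
Let $\cV'$ be a category of curves over $k_0$ that contains $\TT$. Suppose that some finite group is not involved in the monodromy group of any non-constant morphism of $\cV'$. Then the image of $\rho_{\cV'}$ has index at least $2^{\aleph_0}$. The hypothesis holds if $\cV'$ is generated by morphisms of bounded degree and morphisms with solvable monodromy group.
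\end{cor}

\begin{proof}
Embed the finite group in an alternating group $S=A_m$ with $m\geq5$. Then $\cV'\subset\cV_S$, and we restrict the automorphisms of Theorem \ref{thm:mainA} to $\cV'$. The action of $\Gal(k/k_0)$ on $\gp(\TT)$ factors through $\Gal(\overline{\Q}/\Q)$, so the bound on the index follows. For the last assertion, take $m\geq5$ larger than the bound on the degrees. Then all generators lie in the category $\cV_{A_m}$.
\end{proof}

\begin{thm}\label{thm:mainC}
Assume that $k_0$ is not algebraic over $\Q$, and let $\cV$ be the full category of curves of genus at most $g$ over $k_0$. Then $\Aut(\gp|_{\cV})$ has a subgroup of cardinality at least $2^{\aleph_0}$ that meets the image of $\rho_{\cV}$ trivially.
\end{thm}

\begin{proof}
We work in case (B) and take the image of $\cA$. It is large enough by Proposition \ref{prop:continuum}. Suppose that it contains $\rho_{\cV}(\tau)$, where $\tau\in\Gal(k/k_0)$. By Lemma \ref{lem:functor}, $\tau$ acts trivially on $\gp(X)^{\mathrm{ab}}$ for every dense open subscheme $X\subset\TT$ over $k_0$. The inertia groups at distinct cusps of $X$ have distinct images in this abelianization. So $\tau$ fixes every cusp of every such $X$. Since every element of $k$ occurs as such a cusp, $\tau=1$.
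\end{proof}

\appendix

\section{A Character Sum}\label{app}

We prove the counting statement used in Proposition \ref{prop:lift}. The computation is a twisted form of the classical Frobenius--Mednykh formula. The idea of proving that a lift exists by showing that the number of lifts is independent of the given tuple goes back to Gasch\"utz \cite{Gas}.

\begin{lem}\label{lem:count}
Let $B\subset M$ be normal subgroups of a finite group $\Gamma$ that satisfy condition $(\dagger)$ in the proof of Proposition \ref{prop:lift}. Let $(a_i,b_i,c_j)$ and $(\alpha_i,\beta_i,\delta_j)$, with $1\leq i\leq e$ and $1\leq j\leq r$, be tuples in $\Gamma$. Assume the following:
\begin{enumerate}
\item The image of each tuple in $\Gamma/B$ generates $\Gamma/B$ and satisfies the relation in \eqref{eq:pres}.
\item $\alpha_i\equiv a_i$ and $\beta_i\equiv b_i$ modulo $M$, and $\delta_j$ is conjugate to $c_j$ by an element of $M$.
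\end{enumerate}
Then equation \eqref{eq:word} has the same number of solutions for the two tuples.
\end{lem}

\begin{proof}
Let $W\in B$ be the left-hand side of \eqref{eq:word}, and let $\EE$ denote the average over all $u_i,v_i,w_j\in B$. The proportion of solutions is
\[ \frac1{|B|}\sum_\chi\chi(1)\,\EE\chi(W), \]
where $\chi$ runs over the irreducible characters of $B$. We compare the terms one at a time. In $\CC[\Gamma]$ we have
\[ \EE W=\prod_iZ_i\prod_jZ_j',\qquad Z_i=\EE[u_i\alpha_i,v_i\beta_i],\qquad Z_j'=\EE\,w_j\delta_jw_j^{-1}, \]
and every factor commutes with $B$.

First, we show that $\EE\chi(W)=0$ unless $\chi$ is $\Gamma$-invariant. Let $\epsilon_\chi\in\CC[B]$ be the central idempotent of $\chi$. If $z\in\CC[B]\gamma$ commutes with $B$, then $\epsilon_\chi z=z\epsilon_\chi=(\gamma\epsilon_\chi\gamma^{-1})z$. Hence
\begin{equation}\label{eq:vanish}
\epsilon_\chi z=z\epsilon_\chi=0\quad\text{unless $\gamma$ fixes $\chi$.}
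\end{equation}
Suppose that $\EE\chi(W)\neq0$. Then $\epsilon_\chi$ annihilates none of the factors $Z_i,Z_j'$. By \eqref{eq:vanish}, the elements $[\alpha_i,\beta_i]$ and $\delta_j$ fix $\chi$. Averaging first over $u_i$ expresses $Z_i$ as a sum of terms with a left factor in $\CC[B]\alpha_i\beta_i\alpha_i^{-1}$ that commutes with $B$. So $\alpha_i\beta_i\alpha_i^{-1}$ fixes $\chi$. Averaging first over $v_i$ gives right factors in the same way, and shows that $\beta_i\alpha_i^{-1}\beta_i^{-1}$ fixes $\chi$. It follows that $\alpha_i$ and $\beta_i$ fix $\chi$. By (i), $\chi$ is $\Gamma$-invariant. The same argument applies to the other tuple.

Now let $\chi$ be $\Gamma$-invariant, of degree $d$. Let $\Phi$ be a projective representation of $\Gamma$ as in $(\dagger)$. Then
\[ \Phi(W)=\eta\cdot\prod_i\bigl[\Phi(u_i)\Phi(\alpha_i),\Phi(v_i)\Phi(\beta_i)\bigr]\prod_j\Phi(w_j)\Phi(\delta_j)\Phi(w_j)^{-1}, \]
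where the scalar $\eta$ depends only on the image of the tuple in $\Gamma/M$. For every $d\times d$ matrix $\Omega$, Schur's orthogonality relations give
\[ \EE_{u\in B}\,\Phi(u)\,\Omega\,\Phi(u)^{-1}=\frac{\tr\Omega}{d}\,\mathrm{Id},\qquad
\EE_{v\in B}\,\tr(\Phi(v)\Omega)\,\Phi(v)^{-1}=\frac{\Omega}{d}. \]
So each commutator averages to $d^{-2}\,\mathrm{Id}$, and
\[ \EE\chi(W)=\eta\,d^{\,1-2e-r}\prod_j\tr\Phi(\delta_j). \]
By (ii), the scalar $\eta$ is the same for both tuples. Since the factor set is normalized and inflated from $\Gamma/M$, we have $\Phi(mcm^{-1})=\Phi(m)\Phi(c)\Phi(m)^{-1}$ for $m\in M$ and $c\in\Gamma$. Hence $\tr\Phi(\delta_j)=\tr\Phi(c_j)$, and the two terms agree.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[And]{And} Y. Andr\'e, \emph{On a geometric description of $\Gal(\overline{\Q}_p/\Q_p)$ and a $p$-adic avatar of $\widehat{GT}$}, Duke Math. J. \textbf{119} (2003).

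\bibitem[BPR]{BPR} M. Baker, S. Payne, and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013).

\bibitem[Bec]{Bec} S. Beckmann, \emph{Ramified primes in the field of moduli of branched coverings of curves}, J. Algebra \textbf{125} (1989).

\bibitem[EM]{EM} G. Ellis and R. Mikhailov, \emph{A colimit of classifying spaces}, Adv. Math. \textbf{223} (2010).

\bibitem[FM]{FM} D. Frohardt and K. Magaard, \emph{Composition factors of monodromy groups}, Ann. of Math. \textbf{154} (2001).

\bibitem[Gas]{Gas} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann gestellten Problem}, Math. Nachr. \textbf{14} (1955).

\bibitem[GMP]{GMP} B. Green, M. Matignon, and F. Pop, \emph{On valued function fields I}, Manuscripta Math. \textbf{65} (1989).

\bibitem[GK]{GK} F. Gross and L. G. Kov\'acs, \emph{On normal subgroups which are direct products}, J. Algebra \textbf{90} (1984).

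\bibitem[HS]{HS} D. Harbater and L. Schneps, \emph{Fundamental groups of moduli and the Grothendieck--Teichm\"uller group}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem[HMT]{HMT} Y. Hoshi, S. Mochizuki, and S. Tsujimura, \emph{Combinatorial construction of the absolute Galois group of the field of rational numbers}, J. Math. Sci. Univ. Tokyo \textbf{32} (2025).

\bibitem[Iha]{Iha} Y. Ihara, \emph{On beta and gamma functions associated with the Grothendieck--Teichm\"uller group II}, J. Reine Angew. Math. \textbf{527} (2000).

\bibitem[NT]{NT} H. Nakamura and H. Tsunogai, \emph{Harmonic and equianharmonic equations in the Grothendieck--Teichm\"uller group}, Forum Math. \textbf{15} (2003).

\bibitem[NZ]{NZ} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem[Pop]{Pop} F. Pop, \emph{Finite tripod variants of I/OM: On Ihara's question/Oda--Matsumoto conjecture}, Invent. Math. \textbf{216} (2019).

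\bibitem[PT]{PT} F. Pop and A. Topaz, \emph{Line and hyperplane GT-variants}, arXiv:2104.10504.

\bibitem[RZ]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem[Sch94]{Sch94} L. Schneps, \emph{Dessins d'enfants on the Riemann sphere}, in: The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. \textbf{200}, 1994.

\bibitem[Sch26]{Sch26} L. Schneps (with ChatGPT), \emph{Closed open problems on profinite $\widehat{GT}$}, arXiv:2612.42966.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sil]{Sil} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem[Top]{Top} A. Topaz, \emph{The Galois action on geometric lattices and the mod-$\ell$ I/OM}, Invent. Math. \textbf{213} (2018); arXiv:1510.08836.

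\bibitem[Woo]{Woo} M. M. Wood, \emph{Belyi-extending maps and the Galois action on dessins d'enfants}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006).

\end{thebibliography}

\end{document}
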